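\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{{\bf Z}}
\newcommand{\BR}{{\bf R}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Res}{\mathcal{H}^{(r),0}}
\newcommand{\lmin}{\lambda^{(1)}}
\newcommand{\lmax}{\lambda^{(s)}}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{\hfill $\diamondsuit$ \medskip}

\begin{document}
\title[Normal forms from a grading of the jet algebra]
{Nonstationary normal forms for measurable contractions from a grading of the jet algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melnick's theorem that a contracting measurable cocycle to
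$\Diff^q(\BR^n,\zero)$ and its centralizer preserve $C^q$ atlases with resonance polynomial
transitions, as well as filtrations with flat connections. The Lyapunov decomposition for the
action on jets of functions is a grading of the jet algebra, and a linear limit turns homogeneous
jets into functions. The charts are the coordinate systems made of these functions.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sternberg \cite{sternberg}, a sufficiently smooth contraction of $\BR^n$ becomes
polynomial in suitable coordinates near its fixed point, and only resonant monomials remain.
Melnick \cite[Thm 3.13]{melnick} proved a version in which the single map is replaced by a
measurable cocycle with negative Lyapunov exponents. Her coordinates also normalize the centralizer
of the cocycle, and they come with invariant flat connections. The subject of this article is an
elementary proof of her theorem.

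\subsection{Previous proofs of nonstationary normal forms}

For uniform contractions the theory is due to Guysinsky and Katok \cite{gk,guysinsky}, and Feres
\cite{feres} recast it geometrically. The measurable statements were formulated by Kalinin and
Katok \cite{kk}. Formal normal forms for random diffeomorphisms appear in \cite{ax}, holomorphic
ones in \cite{jv,bdm}, and $C^\infty$ ones in \cite{ll}. The proofs we know in the smooth
measurable setting are of two kinds.

The analytic kind is represented by Kalinin and Sadovskaya \cite{ks}; see also Kalinin's account
\cite{kalinin} of the uniform case, which covers both resonance and subresonance forms. The Taylor
polynomial of the coordinate change is found by solving a cohomological equation in each degree,
with control of the growth of each solution along orbits. A fixed point argument corrects this
polynomial to a true conjugacy. The centralizer is then handled through a uniqueness theorem.

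The geometric kind includes Melnick's own proof. She applies Ruelle's stable manifold and
perturbation theorems \cite{ruelle} on higher-order frame bundles, shows that the stable manifolds
are reductions of the structure group, and integrates these to charts with Gromov's Frobenius
theorem. More recently, Brown, Eskin, Filip, and Rodriguez Hertz obtained subresonant structures on
stable manifolds by building a Cartan geometry from jets and proving that its curvature vanishes;
see \cite{befr2} and \cite[Sec 4.2]{filip}.

\subsection{The approach taken here}

We construct the coordinate functions one by one, which is a linear problem. The cocycle acts on the
finite-dimensional algebra of jets of functions at $\zero$ by algebra automorphisms. Exponential
growth bounds multiply, in both directions of time, so the Lyapunov decomposition of this algebra
is a grading. In any system of homogeneous generators, a map preserving the grading is a resonance
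polynomial. This is the whole formal theory.

To turn a homogeneous jet into a function, we push the jet forward $k$ steps, regard the result as
a polynomial, and pull this polynomial back. The functions so obtained converge geometrically, by an
estimate on functions with vanishing jet. The limit is unchanged if the polynomials are replaced by
other functions with the same jets and the same growth bound. This fact gives both compatibility
with products and invariance under the centralizer.

Thus there are no cohomological equations, no induction on the degree, no nonlinear fixed point
problem, and no integrability argument. We quote only the ergodic theorems of Birkhoff and
Oseledets and Poincar\'e recurrence.

The ingredients have the following antecedents. For one map, the grading is the decomposition into
generalized eigenspaces behind the classical proof of the formal Poincar\'e--Dulac theorem by Jordan
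decomposition (see, for example, \cite[Sec 2.2]{kst}). Melnick applies Oseledets' theorem to jets of
vector fields \cite[Sec 3.3]{melnick}. Finite-dimensional spaces of functions on which the dynamics
is linear appear in \cite{befr1,befr2}, where they are derived from the normal form; here they come
first. The limit is a nonstationary form of that of Koenigs \cite{koenigs}, which Kvalheim and
Revzen \cite[Thm 1]{kr} use to construct linear factors of a single contraction. The estimate uses
the Lyapunov norms of Pesin theory \cite{bp}. Grouping the exponents to obtain flat connections is
Melnick's idea.

\subsection{Statement of the main result}
\label{sec.statement}

Let $\{\varphi^t\}$ be a measurable, measure-preserving, ergodic flow on a probability space
$(M,\mu)$. Let $F^t_x \in \Diff^q(\BR^n,\zero)$, $q \geq 2$, be a measurable cocycle over it, acting
on the fibers $\mathcal{E}_x = \BR^n$ of $M \times \BR^n$. Write $B(\rho)$ for the open Euclidean ball
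of radius $\rho$ about $\zero$, and $\Vert f \Vert_q$ for the largest norm of $D^j_u f$ with
$0 \leq j \leq q$ and $u \in \overline{B(1)}$. We assume throughout that
\begin{equation}
\label{eqn.moment}
\ln^+ N \in L^1(M,\mu), \qquad \mbox{where } N(x) = \sup_{|t| \leq 1} \Vert F^t_x \Vert_q,
\end{equation}
and that the Lyapunov exponents $\lmin < \cdots < \lmax$ of $T^t_x = D_\zero F^t_x$ are negative. We
set $r = \lfloor \lmin/\lmax \rfloor$ and assume $r \leq q-1$, or equivalently
\begin{equation}
\label{eqn.gap}
q \lmax < \lmin .
\end{equation}
These are the hypotheses of \cite[Thm 3.13]{melnick}. The structures live on the \emph{stable sets}
$$ \nu_x = \{ u \in \mathcal{E}_x \ : \ \limsup_{t \to \infty} \tfrac{1}{t} \ln |F^t_x(u)| \leq \lmax \},$$
which satisfy $F^t_x(\nu_x) = \nu_{\varphi^t x}$. The group $\Res$ of resonance polynomials is recalled
in definition \ref{def.resonance}.

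The \emph{centralizer} $Z(F^t_x)$ consists of the pairs $(\{G_x\},\psi)$, where $\psi$ is an
automorphism of $(M,\mu)$ commuting with the flow, $G_x \in \Diff^q(\BR^n,\zero)$ is measurable in $x$,
and
$$ G_{\varphi^t x} \circ F^t_x = F^t_{\psi x} \circ G_x .$$
It contains every $(\{F^t_x\},\varphi^t)$. The definition in \cite[Def 2.5]{melnick} also imposes a
moment condition on $G$, which we will not need.

\medskip
\noindent {\bf Theorem \ref{thm.main}.}
\emph{For all $x$ in a $\varphi^t$-invariant, $\mu$-conull set, $\nu_x$ is an open neighborhood of
$\zero$ in $\mathcal{E}_x$ and carries:}
\begin{enumerate}
\item \emph{a nonempty family $\mathcal{A}_x$ of $C^q$ diffeomorphisms $(\nu_x,\zero) \to (\BR^n,\zero)$
with transitions in $\Res$;}
\item \emph{a $C^{q-1}$ filtration $0 = \mathcal{V}^0_x \subset \mathcal{V}^1_x \subset \cdots \subset
\mathcal{V}^l_x = T\nu_x$, with $l \leq r$, and $C^{q-2}$ flat connections $\nabla^a_x$ on
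$\mathcal{V}^a_x/\mathcal{V}^{a-1}_x$ for $a = 1, \ldots, l$.}
\end{enumerate}
\emph{For all such $x$ and all $t$, the map $F^t_x$ carries the structures at $x$ to those at
$\varphi^t x$. For each $(\{G_x\},\psi) \in Z(F^t_x)$ and almost every $x$, the map $G_x$ carries them to
those at $\psi x$.}
\medskip

In particular, the cocycle and its centralizer act by resonance polynomials in these charts. We do
not treat the applications to foliations in \cite{melnick,ks}, nor the H\"older and tempered
hypotheses allowed in \cite{ks}.

\begin{remark}
The statement in \cite{melnick} speaks of structures on $\mathcal{E}_x$. They are constructed there over
the stable set, denoted $\nu^s_x$ (see \cite[Prop 3.9]{melnick}), which is the whole fiber when every
orbit in the fiber is exponentially attracted to $\zero$. In general they do not extend to the whole
fiber. Let $M$ be a point and $F^t$ the flow of $\dot{u} = -\sin u$ on $\BR$. In an affine parameter for
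an invariant connection on $\BR$, the map $F^1$ would be affine with several fixed points, hence the
identity.
\end{remark}

\section{Contraction in the fibers}

This section recalls the Multiplicative Ergodic Theorem and proves the one estimate we need. The
letter $k$ always denotes an integer, and $x_k = \varphi^k x$. We write $a_k \preceq b_k$ when
$a_k \leq b_k e^{o(|k|)}$ as $|k| \to \infty$ in the range under discussion. By (\ref{eqn.moment}) and
Birkhoff's theorem, $N(x_k) \preceq 1$ for almost every $x$.

\subsection{Lyapunov decompositions}

The following form of the theorem does not require $\varphi^1$ to be ergodic; see \cite{ruelle} or
\cite[Sec 3.4]{arnold}.

\begin{theorem}[Oseledets]
\label{thm.met}
Let $\{A^k_x\}$ be a measurable cocycle over $\varphi^1$ with values in $\GL(E)$, where
$\dim E < \infty$, and suppose $\ln^+ \Vert (A^1_x)^{\pm 1} \Vert \in L^1(M,\mu)$. For almost every $x$
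there is a decomposition $E = \bigoplus_\tau E^\tau_x$, measurable in $x$, such that
$$ \lim_{k \to \pm\infty} \tfrac{1}{k} \ln \Vert A^k_x v \Vert = \tau
\qquad \mbox{for } 0 \neq v \in E^\tau_x .$$
The exponents $\tau$, with multiplicities $\dim E^\tau_x$, are the exponential growth rates of the
singular values of $A^k_x$ as $k \to +\infty$.
\end{theorem}

We put $E^\tau_x = 0$ if $\tau$ is not an exponent. For any $v \neq 0$, consider the $\tau$ for which $v$
has a nonzero component in $E^\tau_x$. The quantity $\frac{1}{k} \ln \Vert A^k_x v \Vert$ tends to the
largest of them as $k \to +\infty$, and to the smallest as $k \to -\infty$. Hence, for any set
$S \subset \BZ$ that is unbounded above and below,
\begin{equation}
\label{eqn.criterion}
v \in E^\tau_x \quad \Longleftrightarrow \quad \Vert A^k_x v \Vert \preceq e^{k\tau} \ \mbox{ for } k \in S .
\end{equation}

\subsection{Stable sets and flat functions}

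For a function $f$ of class $C^q$ near $\zero$, let $[f]$ be its Taylor polynomial of degree $q-1$ at
$\zero$. Call $f$ \emph{flat} if $[f] = 0$.

\begin{proposition}
\label{prop.flat}
The following hold for almost every $x$.
\begin{enumerate}
\item The set $\nu_x$ is open, and $F^k_x \to \zero$ exponentially fast, uniformly on its compact subsets.
It contains every $u$ with $\liminf_{k \to \infty} \frac{1}{k} \ln |F^k_x(u)| < 0$.
\item Given $u \in \nu_x$ and $e^{\lmax} < \theta < 1$, there are a neighborhood $U$ of $u$ and a constant
$C$ such that, for all large $k$ and all flat $g \in C^q(\BR^n)$,
$$ \Vert g \circ F^k_x \Vert_{C^q(U)} \leq C \theta^{qk} \Vert g \Vert_q .$$
\end{enumerate}
\end{proposition}

\begin{Pf}
\emph{Step 1: Adapted norms.} For rational $\epsilon > 0$, let
$\widetilde{T}^j_x = e^{-j(\lmax + \epsilon)} T^j_x$ and $K(x) = \sup_{j \geq 0} \Vert \widetilde{T}^j_x \Vert$.
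Almost everywhere, $1 \leq K < \infty$ and
$$ K(x_1) \leq \Vert (\widetilde{T}^1_x)^{-1} \Vert \, K(x), \qquad
K(x) \leq \max\{1, \Vert \widetilde{T}^1_x \Vert\} \, K(x_1).$$
So $\ln K(x_1) - \ln K(x)$ is integrable, and $\frac{1}{k} \ln K(x_k)$ converges almost everywhere as
$k \to +\infty$, by Birkhoff's theorem. By recurrence the limit is $0$. Fix $x$ for which this holds for
all rational $\epsilon > 0$, and for which $N(x_k) \preceq 1$.

Let $e^{\lmax} < \theta < 1$, and let $u$ satisfy the $\liminf$ condition in (1), as every point of $\nu_x$
does. Choose $\epsilon$ so that this $\liminf$ is less than $-\epsilon$ and
$\theta_0 := e^{\lmax + 2\epsilon} < \theta$. With $R \geq 1$ to be chosen, define norms on $\BR^n$ by
$$ |v|_k = R e^{\epsilon k} \sup_{j \geq 0} |\widetilde{T}^j_{x_k} v|, \qquad k \geq 0 .$$
They satisfy
\begin{equation}
\label{eqn.norms}
R e^{\epsilon k} |v| \leq |v|_k \leq R e^{\epsilon k} K(x_k) |v|, \qquad
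|T^1_{x_k} v|_{k+1} \leq \theta_0 |v|_k .
\end{equation}
Let $B_k \subset B(1)$ be the open unit ball of $|\cdot|_k$. Measure the derivatives of $F_k = F^1_{x_k}$
with $|\cdot|_k$ in the source and $|\cdot|_{k+1}$ in the target. By (\ref{eqn.norms}), for
$2 \leq j \leq q$ we have on $B_k$
$$ \Vert D^j F_k \Vert \leq \frac{R e^{\epsilon(k+1)} K(x_{k+1}) N(x_k)}{(R e^{\epsilon k})^2}
\leq \delta := \frac{1}{R} \, \sup_{i \geq 0} \, e^{\epsilon(1-i)} K(x_{i+1}) N(x_i).$$
The supremum is finite. Let $c_q$ be the number of partitions of the set $\{1, \ldots, q\}$, and take $R$
so large that
$$ (\theta_0 + \delta)^q + c_q \delta \leq \theta^q .$$
By the mean value inequality, $\Vert D F_k \Vert \leq \theta_0 + \delta \leq \theta$ on $B_k$. Hence
$|F_k(v)|_{k+1} \leq \theta |v|_k$ there, and $F_k(B_k) \subset B_{k+1}$.

\medskip
\emph{Step 2: One iterate.} For flat $g$, let $\langle g \rangle_k = \sup_{B_k} \Vert D^q g \Vert$, measured
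with $|\cdot|_k$. Then $\langle g \rangle_k \leq \Vert g \Vert_q$. By the mean value inequality,
$\langle g \rangle_k$ also bounds $g$ and its lower derivatives on $B_k$. The function $g \circ F_k$ is flat,
and the chain rule writes $D^q(g \circ F_k)$ as a sum of $c_q$ terms
$D^i g\, (D^{j_1} F_k, \ldots, D^{j_i} F_k)$. One of these is $D^q g\, (DF_k, \ldots, DF_k)$. In each of the
others, some argument has norm at most $\delta$ and the rest have norm at most $1$. Therefore
$$ \langle g \circ F_k \rangle_k \leq \theta^q \langle g \rangle_{k+1}. $$

\medskip
\emph{Step 3: Conclusion.} By (\ref{eqn.norms}) and the choice of $\epsilon$, there is $m \geq 0$ with
$F^m_x(u) \in B_m$. Let $U$ be a ball about $u$ with $F^m_x(U) \subset B_m$. For $k \geq m$, step 2 gives
$\langle g \circ F^{k-m}_{x_m} \rangle_m \leq \theta^{q(k-m)} \Vert g \Vert_q$. Composing with the fixed map
$F^m_x$ proves (2).

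By step 1, $|F^k_x| \leq \theta^{k-m}$ on $U$ for $k \geq m$. Also $|F^t_x(u)| \leq N(x_k) |F^k_x(u)|$ for
$m \leq k \leq t \leq k+1$. As $\theta$ was arbitrary, $u \in \nu_x$. Every point of $U$ satisfies the
$\liminf$ condition too, so $U \subset \nu_x$. This proves (1).
\end{Pf}

\section{Geometric structures on fibers from the jet algebra}

We now grade the jets at $\zero$, realize the homogeneous ones as functions on $\nu_x$, and read off the
geometric structures.

\subsection{Prolongation of $F$ to jets of functions}

Let $J$ be the space of real polynomials on $\BR^n$ of degree less than $q$ that vanish at $\zero$, with
the norm $\Vert \cdot \Vert_q$. It is an algebra under $(p,p') \mapsto [pp']$. For $p, p' \in J$,
$f \in C^q(\BR^n)$, and $G \in \Diff^q(\BR^n,\zero)$, we have $\Vert [f] \Vert_q \leq C \Vert f \Vert_q$ and,
by the Leibniz rule,
\begin{equation}
\label{eqn.bounds}
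\Vert p p' \Vert_q \leq C \Vert p \Vert_q \Vert p' \Vert_q, \qquad
\Vert p \circ G \Vert_q \leq C (1 + \Vert G \Vert_q)^q \Vert p \Vert_q,
\end{equation}
where $C$ depends only on $n$ and $q$. The formula
$$ A^k_x p = [\, p \circ (F^k_x)^{-1} ] $$
defines a cocycle of algebra automorphisms of $J$. Since $(F^1_x)^{-1} = F^{-1}_{x_1}$, the bounds
(\ref{eqn.moment}) and (\ref{eqn.bounds}) show that theorem \ref{thm.met} applies to it. Let $J^\sigma_x$
be its Lyapunov space of exponent $-\sigma$. We call the elements of $J^\sigma_x$ \emph{homogeneous of
weight $\sigma$}.

\subsection{Resonance polynomials}

List the exponents of $T$ with multiplicity as $w_1 \leq \cdots \leq w_n$. Give the monomial
$v^\alpha = v_1^{\alpha_1} \cdots v_n^{\alpha_n}$ the weight $\alpha \cdot w = \sum_i \alpha_i w_i$, and let
$\Lambda = \operatorname{diag}(e^{w_1}, \ldots, e^{w_n})$.

\begin{definition}
\label{def.resonance}
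The set $\Res$ of \emph{resonance polynomials} consists of the polynomial maps $P = (P_1, \ldots, P_n)$
of $\BR^n$ such that $D_\zero P$ is invertible and every monomial of $P_i$ has weight $w_i$.
\end{definition}

The last condition says exactly that $P$ commutes with $\Lambda$. It forces $P(\zero) = \zero$ and
$\deg P \leq r$.

Call $\lfloor w_i/\lmax \rfloor \in \{1, \ldots, r\}$ the \emph{level} of the variable $v_i$. Collect the
variables of equal level into blocks, and write $v = (v^{(1)}, \ldots, v^{(l)})$ with the blocks in order
of decreasing level. There are $l \leq r$ of them. We split maps to $\BR^n$ into blocks in the same way.

\begin{proposition}
\label{prop.triangular}
The set $\Res$ is a group of diffeomorphisms of $\BR^n$. Each $P \in \Res$ has the form
\begin{equation}
\label{eqn.triangular}
P^{(a)}(v) = L_a v^{(a)} + Q_a(v^{(a+1)}, \ldots, v^{(l)}), \qquad a = 1, \ldots, l,
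\end{equation}
with $L_a$ an invertible matrix and $Q_a$ a polynomial map.
\end{proposition}

\begin{Pf}
A linear monomial of weight $w_i$ is a variable of the same level as $v_i$. If $v_j$ divides a nonlinear
monomial of weight $w_i$, then $w_i \leq w_j + \lmax$, so $v_j$ has lower level than $v_i$. This gives
(\ref{eqn.triangular}), with $D_\zero P = \bigoplus L_a$. Solving for $v^{(l)}, \ldots, v^{(1)}$ in turn gives
a polynomial inverse. Commuting with $\Lambda$ is preserved by inversion and composition.
\end{Pf}

\subsection{The Lyapunov decomposition as a grading}

\begin{proposition}
\label{prop.grading}
The following hold for almost every $x$.
\begin{enumerate}
\item If $p \in J^\sigma_x$ and $p' \in J^{\sigma'}_x$, then $[pp'] \in J^{\sigma + \sigma'}_x$.
\item There are $h_i \in J^{w_i}_x$, $i = 1, \ldots, n$, with linearly independent differentials at $\zero$.
They can be chosen measurably in $x$.
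\item For any such $h_1, \ldots, h_n$, the space $J^\sigma_x$ is spanned by the $[h^\alpha]$ with
$\alpha \neq 0$ and $\alpha \cdot w = \sigma$.
\end{enumerate}
\end{proposition}

\begin{Pf}
As $k \to \pm \infty$,
$$ \Vert A^k_x [pp'] \Vert_q = \Vert [ A^k_x p \cdot A^k_x p' ] \Vert_q \preceq e^{-k(\sigma + \sigma')},$$
so (1) follows from (\ref{eqn.criterion}).

The map $D_\zero : J \to \BR^{n*}$ intertwines $A^k_x$ with the cocycle $\xi \mapsto \xi \circ (T^k_x)^{-1}$.
The singular values of the latter are the reciprocals of those of $T^k_x$, so its exponents are
$-w_1, \ldots, -w_n$. By (\ref{eqn.criterion}), $D_\zero$ maps each Lyapunov space into the one with the same
exponent. Being surjective, it maps onto it. For (2), choose measurable bases of the Lyapunov spaces in
$\BR^{n*}$, and take their shortest preimages in the spaces $J^{w_i}_x$ for a fixed inner product on $J$.

The map $h = (h_1, \ldots, h_n)$ is a local diffeomorphism at $\zero$, so any $p \in J$ equals
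$[\, [p \circ h^{-1}] \circ h \,]$. Thus the $[h^\alpha]$ with $\alpha \neq 0$ span $J$. By (1),
$[h^\alpha] \in J^{\alpha \cdot w}_x$. Since the sum of the $J^\sigma_x$ is direct, (3) follows.
\end{Pf}

\subsection{Homogeneous jets as functions}

Let $M_0$ be a measurable conull set on which $N(x_k) \preceq 1$, and on which the conclusions of
theorem \ref{thm.met} for $\{A^k_x\}$ and of propositions \ref{prop.flat} and \ref{prop.grading} hold. From
now on all weights lie in $[\lmin, 0)$.

Let $x \in M_0$ and $p \in J^\sigma_x$. A sequence $f_k \in C^q(\BR^n)$, indexed by an infinite set of
$k \geq 0$, \emph{represents} $p$ if
$$ [f_k] = A^k_x p \qquad \mbox{and} \qquad \Vert f_k \Vert_q \preceq e^{-k \sigma}. $$
For instance, the polynomials $p_k = A^k_x p$ represent $p$.

\begin{proposition}
\label{prop.lift}
There is $\hat{p} \in C^q(\nu_x)$, with $[\hat{p}] = p$, such that
$$ \hat{p} = \lim_{k \to \infty} f_k \circ F^k_x $$
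for every sequence $f_k$ representing $p$. The map $p \mapsto \hat{p}$ is linear on $J^\sigma_x$. If
$p' \in J^{\sigma'}_x$ and $\sigma + \sigma' \geq \lmin$, then $\widehat{[pp']} = \hat{p} \cdot \widehat{p'}$.
\end{proposition}

\begin{Pf}
By (\ref{eqn.gap}), there is $\theta > e^{\lmax}$ with $\theta^q < e^{\lmin} \leq e^\sigma$. If $f_k$
represents $p$, then $f_k - p_k$ is flat. By proposition \ref{prop.flat}, every point of $\nu_x$ therefore
has a neighborhood $U$ on which
\begin{equation}
\label{eqn.small}
\Vert f_k \circ F^k_x - p_k \circ F^k_x \Vert_{C^q(U)} \preceq (\theta^q e^{-\sigma})^k .
\end{equation}
In particular, these norms are summable.

By (\ref{eqn.bounds}) and $N(x_k) \preceq 1$, the sequence $f_k = p_{k+1} \circ F^1_{x_k}$ represents $p$. For
this choice, $f_k \circ F^k_x = p_{k+1} \circ F^{k+1}_x$. So (\ref{eqn.small}) shows that $p_k \circ F^k_x$
converges on $\nu_x$, locally in $C^q$. The limit $\hat{p}$ is linear in $p$, and $[\hat{p}] = p$ because
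$[p_k \circ F^k_x] = p$ for every $k$. By (\ref{eqn.small}) again, any representing sequence gives the same
limit. Finally, the products $A^k_x p \cdot A^k_x p'$ represent $[pp']$.
\end{Pf}

Let $\mathcal{O}^\sigma_x = \{ \hat{p} : p \in J^\sigma_x \}$. We next show that these finite-dimensional
spaces of functions are invariant. For $G \in \Diff^q(\BR^n,\zero)$ and $x,y \in M$, set
$$ G_k = F^k_y \circ G \circ (F^k_x)^{-1}. $$
Call $G$ \emph{recurrent from $x$ to $y$} if $\Vert G_k \Vert_q + \Vert G_k^{-1} \Vert_q$ is bounded on some set
$S \subset \BZ$ that is unbounded above and below.

\begin{proposition}
\label{prop.invariance}
If $x, y \in M_0$ and $G$ is recurrent from $x$ to $y$, then
$$ G(\nu_x) = \nu_y \qquad \mbox{and} \qquad \mathcal{O}^\sigma_y \circ G = \mathcal{O}^\sigma_x .$$
For $(\{G_x\},\psi) \in Z(F^t_x)$ and almost every $x$, this applies to $G = G_x$ and $y = \psi x$.
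\end{proposition}

\begin{Pf}
For $u \in \nu_x$ and large $k \in S$,
$$ |F^k_y(G(u))| = |G_k (F^k_x(u))| \leq \Vert G_k \Vert_q \, |F^k_x(u)|, $$
so $G(u) \in \nu_y$ by proposition \ref{prop.flat} (1).

Let $p \in J^\sigma_y$, and put $p' = [p \circ G]$ and $f_k = (A^k_y p) \circ G_k$. Then $[f_k] = A^k_x p'$,
and $\Vert f_k \Vert_q \preceq e^{-k\sigma}$ for $k \in S$ by (\ref{eqn.bounds}). Hence $p' \in J^\sigma_x$ by
(\ref{eqn.criterion}), and the $f_k$ with $0 \leq k \in S$ represent $p'$. Taking limits along $S$,
$$ \widehat{p'} = \lim f_k \circ F^k_x = \lim \, (A^k_y p) \circ F^k_y \circ G = \hat{p} \circ G .$$
We have shown $G(\nu_x) \subset \nu_y$ and $\mathcal{O}^\sigma_y \circ G \subset \mathcal{O}^\sigma_x$. The same
argument for $G^{-1}$ gives equality.

In the last assertion $G_k = G_{x_k}$. Apply Poincar\'e recurrence, in both directions of time, to the sets
$\{ x : \Vert G_x \Vert_q + \Vert (G_x)^{-1} \Vert_q \leq m \}$, which exhaust $M$.
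\end{Pf}

\subsection{Homogeneous functions as geometric structures}

Two small cases show what the spaces $\mathcal{O}^\sigma_x$ look like.

\medskip
{\bf Example: $r = 1$.} We may take $q = 2$, so that $J = \BR^{n*}$. Then $\hat{p}$ is the composition of $p$
with the linearizing map $\lim_k \, (T^k_x)^{-1} \circ F^k_x$.

\medskip
{\bf Example: $r = 2$.} Let $F^t(u) = (e^{-2t}(u_1 + t u_2^2), e^{-t} u_2)$, over a point. Then
$\mathcal{O}^{-1}$ is spanned by $u_2$, and $\mathcal{O}^{-2}$ by $u_1$ and $u_2^2$. The resonant term appears
as a Jordan block for the action on $\mathcal{O}^{-2}$.

\begin{theorem}[Melnick]
\label{thm.main}
Assume the hypotheses of section \ref{sec.statement}. For all $x$ in a $\varphi^t$-invariant, $\mu$-conull
set, $\nu_x$ is an open neighborhood of $\zero$ in $\mathcal{E}_x$ and carries:
\begin{enumerate}
\item a nonempty family $\mathcal{A}_x$ of $C^q$ diffeomorphisms $(\nu_x,\zero) \to (\BR^n,\zero)$ with
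transitions in $\Res$;
\item a $C^{q-1}$ filtration $0 = \mathcal{V}^0_x \subset \mathcal{V}^1_x \subset \cdots \subset
\mathcal{V}^l_x = T\nu_x$, with $l \leq r$, and $C^{q-2}$ flat connections $\nabla^a_x$ on
$\mathcal{V}^a_x/\mathcal{V}^{a-1}_x$ for $a = 1, \ldots, l$.
\end{enumerate}
For all such $x$ and all $t$, the map $F^t_x$ carries the structures at $x$ to those at $\varphi^t x$. For
each $(\{G_x\},\psi) \in Z(F^t_x)$ and almost every $x$, the map $G_x$ carries them to those at $\psi x$.
\end{theorem}

\begin{Pf}
\emph{Step 1: The atlas.} For $x \in M_0$, set
$$ \mathcal{A}_x = \{ H = (H_1, \ldots, H_n) \ : \ H_i \in \mathcal{O}^{w_i}_x, \ D_\zero H \mbox{ invertible} \}.$$
By proposition \ref{prop.grading} (2), it contains a map $H_x = (\hat{h}_1, \ldots, \hat{h}_n)$ depending
measurably on $x$. For any $H \in \mathcal{A}_x$, propositions \ref{prop.grading} (3) and \ref{prop.lift} show
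that $\mathcal{O}^\sigma_x$ is spanned by the monomials $H^\alpha$ with $\alpha \cdot w = \sigma$. Taking
$\sigma = w_1, \ldots, w_n$ gives
$$ \mathcal{A}_x = \Res \circ H .$$
By proposition \ref{prop.invariance}, $\mathcal{A}_y \circ G = \mathcal{A}_x$ whenever $x, y \in M_0$ and $G$ is
recurrent from $x$ to $y$. In particular, each element of $Z(F^t_x)$ preserves these families almost
everywhere. This is the normal form near $\zero$.

\medskip
\emph{Step 2: The charts are global.} Let $X_m$ be the set of $x \in M_0$ such that
$\overline{B(1/m)} \subset \nu_x$ and $H_x$ is $m$-biLipschitz on this ball. It is measurable: by proposition
\ref{prop.flat} (1), the first condition says that $\sup_{B(1/m)} |F^k_x|$ decays exponentially, and the
second can be tested at rational points. For $x \in X_m$, the map $H_x$ is a diffeomorphism of $B(1/m)$ onto
an open set. This set contains $B(1/m^2)$, since the image of the boundary sphere avoids that ball.

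The $X_m$ exhaust $M_0$. So for almost every $x$ there is $m$ with $x_k \in X_m$ for infinitely many $k > 0$,
and we let $k$ run through these. By step 1, for almost every $x$,
$$ P_k \circ H_x = H_{x_k} \circ F^k_x \qquad \mbox{with } P_k \in \Res .$$
Any two points of $\nu_x$ are sent into $B(1/m)$ by $F^k_x$ for large $k$. Hence $H_x$ is an injective local
diffeomorphism.

The same equation shows that $P_k \to \zero$ pointwise on $H_x(\nu_x)$, which is a neighborhood of $\zero$.
Given $v \in \BR^n$, choose $j$ with $\Lambda^j v$ in this neighborhood. Then
$P_k(v) = \Lambda^{-j} P_k(\Lambda^j v) \to \zero$, so for large $k$,
$$ P_k(v) \in B(1/m^2) \subset H_{x_k}(\nu_{x_k}) = P_k(H_x(\nu_x)).$$
Thus $v \in H_x(\nu_x)$. For $x$ in a measurable conull set $M_1 \subset M_0$, all members of $\mathcal{A}_x$ are
therefore diffeomorphisms onto $\BR^n$.

\medskip
\emph{Step 3: An invariant conull set.} This is a standard use of Fubini's theorem (compare
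\cite[App B]{zimmer}). Consider the pairs $(t,x)$ such that $x, \varphi^t x \in M_1$ and $F^t_x$ is recurrent
from $x$ to $\varphi^t x$. They form a measurable set, whose slice at each $t$ is conull by proposition
\ref{prop.invariance}. So for $x$ in a conull set $M_2 \subset M_1$, we have
$\mathcal{A}_{\varphi^t x} \circ F^t_x = \mathcal{A}_x$ for almost every $t$. If $x$ and $\varphi^\tau x$ both lie
in $M_2$, comparing them with a common point $\varphi^t x$ gives
$$ \mathcal{A}_{\varphi^\tau x} = \mathcal{A}_x \circ (F^\tau_x)^{-1}. $$
We may therefore use this formula, for $x \in M_2$ and $\tau \in \BR$, to define the atlases unambiguously on
the invariant set $\bigcup_\tau \varphi^\tau(M_2)$. They are unchanged on $M_2$, and they are now preserved by
every $F^t_x$. This proves (1) and its invariance.

\medskip
\emph{Step 4: Filtration and connections.} Choose $H \in \mathcal{A}_x$, and set
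$$ \mathcal{V}^a_x = \ker dH^{(a+1)} \cap \cdots \cap \ker dH^{(l)}, \qquad 0 \leq a \leq l. $$
These are $C^{q-1}$ subbundles of $T\nu_x$, and $dH^{(a)}$ is a $C^{q-1}$ trivialization of
$\mathcal{V}^a_x/\mathcal{V}^{a-1}_x$. Let $\nabla^a_x$ be the flat connection whose parallel sections are those
constant in this trivialization. Its coefficients in any $C^{q-1}$ frame are $C^{q-2}$. By
(\ref{eqn.triangular}), replacing $H$ with $P \circ H$, for $P \in \Res$, leaves the filtration unchanged and
multiplies the trivialization by the constant matrix $L_a$. So the filtration and the connections depend only
on $\mathcal{A}_x$, and they inherit its invariance.
\end{Pf}

\end{document}
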